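\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Riesz basis property under a trace condition]{Riesz basis property with brackets under a trace condition on the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{THEOREM}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\begin{abstract}
The subject of this paper is a closed densely defined operator $L$ with compact resolvent in a Hilbert space. We measure its deviation from self-adjointness by the trace norm
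$$
\tau(r)=r\,\big\|(L-ir)^{-1}-(L^*-ir)^{-1}\big\|_1 .
$$
We prove that the single condition $\liminf_{r\to\infty}\tau(r)<\infty$ makes the root vectors of $L$ a Riesz basis with brackets. Nothing is assumed about the distribution of the eigenvalues, and completeness is part of the conclusion. If $\tau$ is bounded for large $r$, the brackets may be placed arbitrarily in a set of radii of lower density at least $1-\eps$, with a uniform basis constant. The theorem fails if $\tau$ is allowed to grow, however slowly, or if the trace class is replaced by any larger symmetrically normed ideal. Its version for several spectral directions contains the Markus--Matsaev theorem. As an application we obtain a Riesz basis with brackets for $n\times n$ Dirac systems
$$
By'+P(x)y=\lambda W(x)y,\qquad x\in[0,\pi],
$$
with regular boundary conditions, an arbitrary summable complex potential $P$, and a summable matrix weight $W$ that need not be diagonal or continuous.
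\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}
Unconditional convergence of expansions in root vectors has been studied along two lines. The first starts from the regular boundary conditions of G.~D.~Birkhoff \cite{B} and of Birkhoff and R.~E.~Langer \cite{BL}, and relies on asymptotic formulas for solutions. For scalar equations it led to the theorems of V.~P.~Mikhailov, G.~M.~Kesel'man and N.~Dunford \cite{Mi,Ke,DS} on Riesz bases and of A.~A.~Shkalikov \cite{Sh79} on Riesz bases with brackets. The Dirac operator with a potential in $L_2$ was treated by P.~Djakov and B.~Mityagin \cite{DM}. Summable potentials were reached by A.~M.~Savchuk and Shkalikov \cite{SSh} and by A.~A.~Lunyov and M.~M.~Malamud \cite{LM1}. Savchuk and I.~V.~Sadovnichaya \cite{SS}, whose paper is our starting point, gave a full proof that all regular conditions yield a Riesz basis with brackets. Later work covers $n\times n$ systems with diagonal, uniformly separated weights \cite{LM2}, port-Hamiltonian systems with smoothly diagonalizable leading part \cite{JKZ}, and some distributional potentials \cite{MS2}.

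The second line, begun by A.~S.~Markus and V.~E.~Katsnelson \cite{Ka}, is abstract perturbation theory. Its central result is the theorem of Markus and V.~I.~Matsaev \cite[Theorem 6.12]{Ma}. It gives a Riesz basis with brackets for a $p$-subordinate perturbation of a normal operator whose eigenvalues lie on finitely many rays and have counting function $O(r^{1-p})$ along a sequence. Subsequent theorems use local subordination or gaps in the unperturbed spectrum; see \cite{AM,MS1,MoSh} and the survey \cite{Sh16}. These results balance the size of the perturbation against the density of the eigenvalues. They do not apply directly to a change of boundary conditions, and a summable Dirac potential is not $p$-subordinate in general. The question of an abstract form of Birkhoff regularity that would imply the basis property was raised by A.~M.~Minkin \cite{Min}.

We give a sufficient condition that covers subordinate perturbations, regular boundary conditions and summable potentials together, and that involves only the operator itself:
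$$
\liminf_{r\to\infty}\ r\,\big\|(L-ir)^{-1}-(L^*-ir)^{-1}\big\|_1<\infty .
$$
It says that, along a sequence, the Cayley transforms of $L/r$ stay at a bounded trace distance from the unitary operators. The closest earlier condition known to us is the uniform trace boundedness used by S.~Kupin \cite{Ku} in a test for similarity of a contraction to a normal operator. There all M\"obius transforms are controlled, and linear growth of the resolvent is assumed as well. N.~Nikolski and S.~Treil \cite{NT} showed that, without contractivity, linear resolvent growth does not give similarity even for rank one perturbations of unitary operators. Our theorem does not bound the number of eigenvalues in a bracket. It therefore does not replace the finer information, such as the two-dimensional brackets of \cite{SS}, that is available when the eigenvalues have known asymptotics. Nor do we claim that it contains the gap theorems of \cite{Sh16,MoSh}.

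The plan is as follows. Section 1 contains the definitions and the classical results we use. In Section 2 we write the resolvent as a Cauchy integral plus a product with two factors of Hardy class. The idea of such a splitting comes from S.~N.~Naboko's functional model \cite{Na}. Section 3 estimates the spectral projections within one dyadic annulus. As in the work of Markus and Matsaev, the contours are chosen by a lower bound for a determinant. Section 4 joins the annuli by means of a geometric fact: a decomposition whose partial sum projections are uniformly trace-close to their adjoints is unconditional. This gives the main results, Theorems \ref{t:gen} and \ref{t:main}. Section 5 shows that the condition is sharp and derives a criterion for dissipative operators. Section 6 treats Dirac systems with measurable weights, without any asymptotic formulas.

\section{Notation and preliminary results.}
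Throughout, $H$ is a separable infinite-dimensional Hilbert space and $L$ is a closed densely defined operator in $H$ with compact resolvent. We write $R_L(z)=(L-z)^{-1}$, and similarly for other operators. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$. Put
$$
\tau(r)=r\|R_L(ir)-R_{L^*}(ir)\|_1,\qquad r>0,
$$
with $\tau(r)=\infty$ if $ir$ or $-ir$ is an eigenvalue of $L$. If no eigenvalue has modulus $t$, let
$$
S_t=-\frac1{2\pi i}\int_{|z|=t}R_L(z)\,dz .
$$

We say that the root vectors of $L$ form a \emph{basis with brackets} if the spectrum can be split into finite sets whose Riesz projections $Q_k$ satisfy $f=\sum_kQ_kf$ for all $f\in H$. If the convergence is unconditional, they form a \emph{Riesz basis with brackets}. We use the following test \cite[Ch.~VI, \S5]{GK}.

\begin{THEOREM}[I.~M.~Gelfand]\label{Gelfand}
Let $Q_k$ be bounded projections with $Q_jQ_k=0$ for $j\ne k$, whose ranges span a dense subspace. If the sums $\sum_{k\in J}Q_k$ over finite sets $J$ are uniformly bounded, then these ranges form a Riesz basis of subspaces.
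\end{THEOREM}

\begin{definition}
An unbounded set $E\subset(0,\infty)$ that contains no modulus of an eigenvalue is a \emph{set of cuts with constant $M$} if $S_tf\to f$ for all $f\in H$ as $E\ni t\to\infty$, and
\begin{equation}\label{cuts}
\Big\|\sum_{i\in J}(S_{t_i}-S_{t_{i-1}})\Big\|\le M\qquad(S_{t_0}:=0)
\end{equation}
for all $t_1<\dots<t_N$ in $E$ and all $J\subset\{1,\dots,N\}$.
\end{definition}
By Theorem \ref{Gelfand}, \emph{every} increasing unbounded sequence in a set of cuts places the brackets of a Riesz basis.

Fix a union of $m\ge1$ distinct lines $\Lambda=\bigcup_{j=1}^me^{i\theta_j}\mathbb R$, and let $d(z)$ be the distance from $z$ to $\Lambda$. The complement of $\Lambda$ consists of $2m$ open sectors $\Sigma$. In each of them fix a point $z_\Sigma$ with $|z_\Sigma|=1$.

\begin{definition}\label{d:reg}
The operator $L$ is \emph{$K$-regular at the scale $r>0$} if all points $rz_\Sigma$ lie in its resolvent set, and there is an operator
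$$
A=A_0\oplus e^{i\theta_1}A_1\oplus\dots\oplus e^{i\theta_m}A_m
\quad\text{in}\quad H=H_0\oplus H_1\oplus\dots\oplus H_m
$$
such that $A_1,\dots,A_m$ are self-adjoint, $A_0$ is closed, densely defined and invertible with $\|A_0^{-1}\|\le1/(4r)$, and
\begin{equation}\label{reg}
r\|R_L(rz_\Sigma)-R_A(rz_\Sigma)\|_1\le K\quad\text{for every }\Sigma .
\end{equation}
The orthogonal decomposition and $A$ may depend on $r$, and some $H_j$ may be zero.
\end{definition}

\begin{proposition}\label{p:cayley}
Let $\Lambda=\mathbb R$ and $z_\Sigma=\pm i$. If $\tau(r)<\infty$, then $L$ is $(\tau(r)+1)$-regular at the scale $r$.
\end{proposition}
\begin{proof}
The Cayley transform $T=I-2irR_L(-ir)$ satisfies $T^{-1}=I+2irR_L(ir)$ and $T^*=I+2irR_{L^*}(ir)$. Hence
\begin{equation}\label{cayley}
\|T^{-1}-T^*\|_1=2\tau(r).
\end{equation}
Write $T=U|T|$ with $U$ unitary. Then $T^{-1}-T^*=(|T|^{-1}-|T|)U^*$. Since $|s^{\pm1}-1|\le|s^{-1}-s|$ for $s>0$, we get $\|T^{\pm1}-U^{\pm1}\|_1\le2\tau(r)$. On $\ker(U-I)$ replace $U$ by a diagonal operator with entries $\exp(i2^{-k})$, $k\ge1$. This changes $U^{\pm1}$ by at most $1$ in trace norm. The new unitary operator does not have the eigenvalue $1$, so it equals $I-2irR_A(-ir)$ for a self-adjoint $A$. This $A$ satisfies \eqref{reg}.
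\end{proof}

We need two more classical results; see \cite[Theorem II.3.9]{Gar} and \cite[Part II, \S XI.6]{DS}. The first extends to functions with values in a Hilbert space by summation over coordinates.

\begin{THEOREM}[L.~Carleson]\label{Carleson}
Let $\sigma$ be a measure in an open half-plane that gives mass at most $\gamma s$ to each disc of radius $s$. Then $\int|F|^2d\sigma\le C\gamma\|F\|^2_{H^2}$ for all $F$ in the Hardy space $H^2$ of this half-plane, with an absolute constant $C$.
\end{THEOREM}

\begin{THEOREM}[T.~Carleman]\label{Carleman}
The regularized determinant $\det_2(I+T)$ is holomorphic on the Hilbert--Schmidt class and equals $1$ at $T=0$. It is nonzero exactly when $I+T$ is invertible, and
$$
|{\det}_2(I+T)|\le e^{\|T\|_2^2/2},\qquad
|{\det}_2(I+T)|\,\|(I+T)^{-1}\|\le e^{(1+\|T\|_2^2)/2}.
$$
\end{THEOREM}

\section{Representation of the resolvent.}
In this section $L$ is $K$-regular at the scale $1$. In Sections 2 and 3 and in Theorem \ref{t:gen}, the positive constants $C,c$ depend only on $\Lambda$, the points $z_\Sigma$, the number $K$ and, once it has appeared, the number $\eps$.

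For $z\notin\Lambda$, $|z|<3$, put $w_j=e^{-i\theta_j}z$. Define $\Phi=\bigoplus_j\Phi_j$ and $\Psi=\bigoplus_j\Psi_j$ by
\begin{gather*}
\Phi_0(z)=(I-zA_0^{-1})^{-1},\qquad \Psi_0(z)=z\Phi_0(z),\\
\Phi_j(z)=(I+A_j^2)^{1/2}(A_j-w_j)^{-1},\quad
\Psi_j(z)=e^{i\theta_j}(I+w_jA_j)(A_j-w_j)^{-1}
\end{gather*}
for $j\ge1$. These operators are bounded and commute. Moreover $\Phi(z)$ is invertible, $\|\Phi(z_\Sigma)^{\pm1}\|\le C$ and $\|\Psi_0(z)\|\le12$. Direct calculation gives
\begin{equation}\label{ident}
\begin{gathered}
\Phi(\zeta)\Phi(z)^{-1}=I-(z-\zeta)R_A(\zeta),\\
\Psi(z)-\Psi(\zeta)=(z-\zeta)\Phi(z)\Phi(\zeta).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:fact}
There are an operator $G=\bigoplus_jG_j\ge0$ with $\|G\|_2\le C$ and contractions $B_\Sigma$ such that
$$
R_L(z_\Sigma)=R_A(z_\Sigma)-\Phi(z_\Sigma)GB_\Sigma G\Phi(z_\Sigma)\quad\text{for every }\Sigma.
$$
\end{lemma}
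\begin{proof}
Put $X_\Sigma=\Phi(z_\Sigma)^{-1}(R_A(z_\Sigma)-R_L(z_\Sigma))\Phi(z_\Sigma)^{-1}$ and $Q=\sum_\Sigma(|X_\Sigma|+|X_\Sigma^*|)$. Then $\tr Q\le C$. Let $P_j$ be the orthogonal projection onto $H_j$, and define $G$ by $G^2=(m+1)\sum_jP_jQP_j$. The Cauchy--Schwarz inequality gives $Q\le G^2$. Hence $|X_\Sigma|^{1/2}=V_1G$ and $|X_\Sigma^*|^{1/2}=GV_2$ with contractions $V_1,V_2$. It remains to use the polar decomposition in the form $X_\Sigma=|X_\Sigma^*|^{1/2}U|X_\Sigma|^{1/2}$.
\end{proof}

Define $Z=\bigoplus_jZ_j$ by $Z_j(z)=c_jI+G_j\Psi_j(z)G_j$, where
$$
c_0=1+12\|G\|^2,\qquad c_j=ie^{i\theta_j}\sgn\im w_j\quad(j\ge1).
$$
The numbers $c_j$ are constant in each sector. For $j\ge1$,
\begin{equation}\label{imZ}
\im(e^{-i\theta_j}Z_j)=(\sgn\im w_j)I+(\im w_j)\,G_j\Phi_j^*\Phi_jG_j .
\end{equation}
Together with the choice of $c_0$, this shows that $\|Z(z)^{-1}\|\le1$. Put
$$
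\Gamma=Z^{-1}G\Phi,\qquad \Gamma_*=\Phi GZ^{-1},\qquad \wt R=R_A-\Phi GZ^{-1}G\Phi .
$$
These functions are block diagonal. Their components with $j=0$ are holomorphic and bounded by $C$ in the disc $|z|<3$. A component with $j\ge1$ is defined and holomorphic everywhere off the line $e^{i\theta_j}\mathbb R$. For such $j$, the expression for $\wt R_j$ has the form of M.~G.~Krein's formula for generalized resolvents.

\begin{lemma}\label{l:herg}
Let $j\ge1$ and $f\in H_j$. There is a positive measure $\rho_f$ on $e^{i\theta_j}\mathbb R$, of mass at most $\|f\|^2$, such that off this line
\begin{gather}
\langle\wt R_j(z)f,f\rangle=\int\frac{d\rho_f(x)}{x-z},\label{cauchy}\\
\max\big(\|\Gamma_j(z)f\|^2,\ \|\Gamma_{*j}(z)^*f\|^2\big)\le\int\frac{|\im w_j|\,d\rho_f(x)}{|x-z|^2}.\label{poisson}
\end{gather}
\end{lemma}
\begin{proof}
After a rotation we may take $\theta_j=0$. We omit the index $j$. Let $y=\im z$, $R=R_A(z)$, $h=\Gamma(z)f$ and $u=\wt R(z)f=Rf-\Phi Gh$. We have $y\|Rf\|^2=\im\langle Rf,f\rangle$. From $\Phi-\Phi^*=2iyR^*\Phi$, $G\Phi f=Zh$ and \eqref{imZ} we also get
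\begin{align*}
2y\re\langle\Phi Gh,Rf\rangle&=\im\langle\Phi Gh,f\rangle+\im\langle Zh,h\rangle,\\
y\|\Phi Gh\|^2&=\im\langle Zh,h\rangle-(\sgn y)\|h\|^2 .
\end{align*}
Expanding $y\|u\|^2$ with these three identities, we find
\begin{equation}\label{energy}
\im\langle u,f\rangle=y\|u\|^2+(\sgn y)\|h\|^2 .
\end{equation}
Thus for $y>0$ the holomorphic function $\langle\wt R(z)f,f\rangle$ has nonnegative imaginary part and modulus at most $\|f\|^2/y$. The Herglotz representation gives \eqref{cauchy} for $y>0$. The relation $\wt R(\bar z)=\wt R(z)^*$ extends it to $y<0$. Finally, \eqref{poisson} follows from \eqref{energy} and $\Gamma_*(z)^*=\Gamma(\bar z)$.
\end{proof}

Let $\Sigma'=\Sigma\cap\{|z|<3\}$.

\begin{theorem}\label{t:rep}
For each sector $\Sigma$ there is a holomorphic function $b$ in $\Sigma'$ with $|b|\le1$ and $|b(z_\Sigma)|\ge c$ that has the following property. If $b(z)\ne0$, then $z$ is in the resolvent set of $L$ and
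\begin{equation}\label{rep}
R_L(z)=\wt R(z)+\Gamma_*(z)\,\Xi(z)\,\Gamma(z),\qquad\|\Xi(z)\|\le C/|b(z)| .
\end{equation}
\end{theorem}
\begin{proof}
Write $\zeta=z_\Sigma$, $B=B_\Sigma$, $s=z-\zeta$, and put
$$
B'=I-Z(\zeta)B,\qquad F(z)=B+Z(z)^{-1}B'.
$$
By \eqref{ident} and Lemma \ref{l:fact},
$$
I-sR_L(\zeta)=\Phi(\zeta)(I+\alpha\beta)\Phi(z)^{-1},\qquad\alpha=GB,\quad\beta=sG\Phi(\zeta)\Phi(z).
$$
Also $I+\beta\alpha=I+(Z(z)-Z(\zeta))B=Z(z)F(z)$.

Suppose that $F(z)$ is invertible. Then $I+\alpha\beta$ has the inverse $I-\alpha(I+\beta\alpha)^{-1}\beta$. So $z$ is in the resolvent set of $L$, and
$$
I+sR_L(z)=(I-sR_L(\zeta))^{-1}=I+sR_A(z)-s\Phi(z)GBF(z)^{-1}\Gamma(z).
$$
Thus $R_L=R_A-\Phi GBF^{-1}\Gamma$; for $s=0$ this is Lemma \ref{l:fact}. Since $\wt R=R_A-\Phi G\Gamma$,
$$
R_L-\wt R=\Phi G(F-B)F^{-1}\Gamma=\Gamma_*B'F^{-1}\Gamma .
$$
We take $\Xi=B'F^{-1}$, and it remains to estimate $F^{-1}$.

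Since $F(\zeta)=Z(\zeta)^{-1}$, we have $Z(\zeta)F(z)=I+T(z)$, where
$$
T(z)=Z(\zeta)\big(Z(z)^{-1}-Z(\zeta)^{-1}\big)B'=-sZ(\zeta)\Gamma(z)\Gamma_*(\zeta)B'.
$$
By \eqref{poisson}, for each $f\in H$ the function $\|\Gamma(z)f\|^2$ has a harmonic majorant in $\Sigma'$ whose value at $\zeta$ is at most $C\|f\|^2$. Sum these majorants over $f=\Gamma_*(\zeta)e_n$, where $\{e_n\}$ is an orthonormal basis. As $\|\Gamma_*(\zeta)\|_2\le C$, the sum converges by Harnack's theorem. We obtain a harmonic function $u$ in $\Sigma'$ with
$$
\tfrac12\|T(z)\|_2^2\le u(z),\qquad u(\zeta)\le C .
$$
Let $v$ be a harmonic conjugate of $u$, and put $b=e^{-u-iv}\det_2(I+T)$. Then $|b(\zeta)|=e^{-u(\zeta)}\ge c$. By Theorem \ref{Carleman}, $|b|\le1$, and $\|(I+T)^{-1}\|\le\sqrt e/|b|$ wherever $b\ne0$. Since $\|B'\|$ and $\|Z(\zeta)\|$ are at most $C$, this proves \eqref{rep}.
\end{proof}

We next show that $b$ stays away from zero on most circles, all the way to $\Lambda$.

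\begin{lemma}\label{l:min}
Let $b$ be as in Theorem \ref{t:rep} and let $\eps\in(0,1)$. There are $\eta>0$, depending on the same data as $c$, and a measurable set $E\subset[1,2]$ of measure at least $1-\eps$, such that $|b(z)|\ge c$ whenever $z\in\Sigma$ and
\begin{equation}\label{cone}
1\le|z|\le2,\qquad\big||z|-t\big|\le\eta\,d(z)\quad\text{for some }t\in E .
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi$ map $\Sigma'$ conformally onto the unit disc, with $\varphi(z_\Sigma)=0$. It extends to a homeomorphism of the closures. By reflection in the sides of $\Sigma$, it is bi-Lipschitz on $\Sigma''=\overline\Sigma\cap\{1/2\le|z|\le5/2\}$, and there $1-|\varphi|$ is comparable to $d$.

Let $\alpha_n$ be the zeros of $b\circ\varphi^{-1}$. The canonical factorization gives, with $w=\varphi(z)$ and a positive measure $\nu$ on the unit circle,
$$
\log\frac1{|b(z)|}=\sum_n\frac12\log\Big(1+\frac{(1-|w|^2)(1-|\alpha_n|^2)}{|w-\alpha_n|^2}\Big)+\int\frac{1-|w|^2}{|w-\alpha|^2}\,d\nu(\alpha).
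$$
Let $\mu$ be the measure $\nu+\sum_n(1-|\alpha_n|)\delta_{\alpha_n}$, transferred to $\overline{\Sigma'}$ by $\varphi^{-1}$. Its mass is at most $-\log|b(z_\Sigma)|\le C$. Using $\log(1+x)\le x$, we obtain
\begin{equation}\label{logb}
\log\frac1{|b(z)|}\le C\,d(z)\int\frac{d\mu(a)}{|z-a|^2},\qquad z\in\Sigma,\quad1\le|z|\le2 .
\end{equation}

Let $E$ consist of all $t\in[1,2]$ for which
\begin{equation}\label{max}
\mu\big\{a:\big||a|-t\big|\le s\big\}\le Ms\quad\text{for all }s>0 .
\end{equation}
By the Hardy--Littlewood maximal inequality, $E$ has measure at least $1-\eps$ if $M=C/\eps$.

Fix $t\in E$. There is a constant $C_1$ such that $d(a)\le C_1||a|-t|$ for $\mu$-almost all $a$. Indeed, outside $\Sigma''$ we have $||a|-t|\ge1/2$ and $d(a)\le3$. On the sides of $\Sigma$ we have $d(a)=0$. The rest of $\mu$ is carried by the zeros $a\in\Sigma''$ of $b$, and for these $d(a)\le C\mu\{a\}\le CM||a|-t|$.

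Take $\eta=1/(2C_1)$, and let $z$ satisfy \eqref{cone} with this $t$. Then
\begin{gather*}
\big||a|-t\big|\le|z-a|+\eta\,d(z),\\
d(z)\le|z-a|+d(a)\le(1+C_1)|z-a|+\tfrac12d(z).
\end{gather*}
Hence $d(z)+||a|-t|\le C|z-a|$. By \eqref{logb} and \eqref{max},
$$
\log\frac1{|b(z)|}\le C\int\frac{d(z)\,d\mu(a)}{(d(z)+||a|-t|)^2}
\le C\int_0^\infty\frac{2Ms\,d(z)}{(d(z)+s)^3}\,ds=CM .
$$
This proves the lemma.
\end{proof}

\section{Estimates of spectral projections.}
The restriction of $L$ to $\ker S_t$ is invertible. The notation $L^{-k}(I-S_t)$ refers to its inverse.

\begin{theorem}\label{t:one}
Let $L$ be $K$-regular at the scale $r$, and let $\eps\in(0,1)$. There is a measurable set $E(r)\subset(r,2r)$ of measure at least $(1-\eps)r$, containing no modulus of an eigenvalue, such that
\begin{equation}\label{powers}
\|L^kS_t\|\le Ct^k,\qquad\|L^{-k}(I-S_t)\|\le Ct^{-k}
\end{equation}
for all $t\in E(r)$ and all integers $k\ge0$. Moreover, for all $t_0<t_1<\dots<t_N$ in $E(r)$ and all $J\subset\{1,\dots,N\}$,
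\begin{equation}\label{local}
\Big\|\sum_{i\in J}(S_{t_i}-S_{t_{i-1}})\Big\|\le C .
\end{equation}
\end{theorem}
\begin{proof}
Replacing $L$ by $L/r$, we take $r=1$. Apply Lemma \ref{l:min} in each sector with $\eps/(2m)$ in place of $\eps$. Intersect the resulting sets, and remove the points $1$, $2$ and the finitely many moduli of eigenvalues in $[1,2]$. This defines $E=E(1)$. Let $\Omega$ be the set of all $z\notin\Lambda$ that satisfy \eqref{cone}, with the least of the numbers $\eta$. On $\Omega$ formula \eqref{rep} holds with $\|\Xi\|\le C$.

We estimate integrals of the form
$$
\mathcal I=-\frac1{2\pi i}\int_\gamma\chi(z)R_L(z)\,dz,
$$
where $\chi$ is holomorphic near $\gamma$ and $|\chi|=1$ on $\gamma$. The contour $\gamma$ will be a finite sum of closed curves in $\Omega\cup\Lambda$ that cross $\Lambda$ only along circles $|z|=t$, $t\in E$. Its length within any disc of radius $s$, counted with multiplicity, will be at most $Cs$.

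Let $f=\sum f_j$, $f_j\in H_j$. For $j\ge1$, estimate \eqref{poisson} shows that $\Gamma_j(z)f_j$ belongs to $H^2$ in both half-planes bounded by $e^{i\theta_j}\mathbb R$, with squared norm at most $\pi\|f_j\|^2$. The same holds, after conjugation of coordinates, for $\Gamma_{*j}(z)^*f_j$. The components with $j=0$ are bounded. Theorem \ref{Carleson} therefore gives
\begin{equation}\label{err}
\int_\gamma\big|\langle(R_L-\wt R)f,f\rangle\big|\,|dz|\le C\int_\gamma\|\Gamma f\|\,\|\Gamma_*^*f\|\,|dz|\le C\|f\|^2 .
\end{equation}
The bounded function $\wt R_0$ also contributes at most $C\|f\|^2$.

To treat $\wt R_j$ for $j\ge1$, delete from $\gamma$ the $\delta$-neighbourhoods of its points on $\Lambda$, and call the rest $\gamma_\delta$. For a fixed contour the functions
$$
\psi_\delta(x)=-\frac1{2\pi i}\int_{\gamma_\delta}\frac{\chi(z)\,dz}{x-z},\qquad x\in\Lambda,
$$
are bounded uniformly in $x$ and small $\delta$. This is because each deleted arc is symmetric about the line it crosses, so that the logarithmic terms from its two ends cancel. As $\delta\to0$, $\psi_\delta(x)$ tends to the principal value $\psi(x)$. By \eqref{cauchy} and dominated convergence, $\wt R_j$ contributes $\int\psi\,d\rho_{f_j}$ to $\langle\mathcal If,f\rangle$. The norm of an operator is at most twice its numerical radius. Thus $\|\mathcal I\|\le C$ whenever $|\psi|\le1$ on $\Lambda$.

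First let $\gamma$ be the circle $|z|=t$ and $\chi(z)=(z/t)^k$, $k\in\mathbb Z$. For $k\ge0$ we have $\mathcal I=t^{-k}L^kS_t$, and $\psi$ equals $\chi$ inside the circle and $0$ outside. For $k<0$ we have $\mathcal I=-t^{-k}L^k(I-S_t)$, and $\psi$ equals $0$ inside and $-\chi$ outside. On the circle $|\psi|=1/2$. This proves \eqref{powers}.

For \eqref{local} put $\ell_i=t_i-t_{i-1}$ and
$$
D_i=\{z:\ t_{i-1}\le|z|\le t_i,\quad\eta\,d(z/|z|)\le\ell_i\}.
$$
If $t_{i-1}\le|z|\le t_i$ and $\eta\,d(z/|z|)\ge\ell_i$, then $||z|-t_i|\le\ell_i\le\eta\,d(z)$, so $z\in\Omega$. Hence $D_i$ contains all eigenvalues in this annulus, and $\partial D_i\subset\Omega\cup\Lambda$.

The boundary $\partial D_i$ consists of at most $8m$ circular arcs and radial segments, of total length at most $C\ell_i$. Consider the annuli that meet a given disc of radius $s$. Apart from the first and the last, their widths add up to at most $2s$. The first and the last each contribute length at most $Cs$ inside the disc. So $\gamma=\sum_{i\in J}\partial D_i$ is a contour of the required kind. With $\chi=1$, the integral $\mathcal I$ is the operator in \eqref{local}, and $\psi$ takes only the values $0$, $1/2$ and $1$.
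\end{proof}

Projections belonging to separated scales satisfy an estimate in trace norm.

\begin{lemma}\label{l:sep}
Let $L$ be $K$-regular at the scales $r$ and $r'$. If $t\in E(r)$, $s\in E(r')$ and $s\ge4r$, then
$$
\|S_t^*(I-S_s)\|_1\le C,\qquad\|S_t(I-S_s^*)\|_1\le C .
$$
\end{lemma}
\begin{proof}
Again take $r=1$, so that $t\le2$ and $s\ge4$. Let $A$ be the operator of Definition \ref{d:reg} for this scale, and let $\zeta$ be one of the points $z_\Sigma$. Let $\Pi$ be the orthogonal projection that is zero on $H_0$ and is the spectral projection of $A_j$ for $[-3,3]$ on $H_j$, $j\ge1$. Put
\begin{align*}
Y&=(I-\Pi)S_t,& a&=A^{-1}(I-\Pi),& l&=LS_t,\\
Y'&=\Pi(I-S_s),& a'&=A\Pi,& l'&=L^{-1}(I-S_s),
\end{align*}
where $A$ is inverted on $\ker\Pi$. Then $\|a\|\le1/3$ and $\|a'\|\le3$. By \eqref{powers}, $\|l^k\|\le C2^k$ and $\|(l')^k\|\le C4^{-k}$.

Let $X=R_A(\zeta)-R_L(\zeta)$. Since $\Pi$ commutes with $R_A$, and $S_t,S_s$ commute with $R_L$,
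\begin{align*}
aYl-Y&=(I-\zeta a)(I-\Pi)XS_t(l-\zeta),\\
Y'-a'Y'l'&=(a'-\zeta)\Pi X(I-S_s)(I-\zeta l').
\end{align*}
Both right-hand sides have trace norm at most $C$. The expansions
$$
Y=\sum_{k\ge0}a^k(Y-aYl)l^k,\qquad Y'=\sum_{k\ge0}(a')^k(Y'-a'Y'l')(l')^k
$$
now give $\|Y\|_1+\|Y'\|_1\le C$. The first estimate follows from
$$
S_t^*(I-S_s)=Y^*(I-S_s)+S_t^*Y'.
$$
The bounds \eqref{reg} and \eqref{powers} are preserved by taking adjoints. The same argument for $L^*$, $A^*$ and $\bar\zeta$ therefore gives the second estimate.
\end{proof}

\section{Riesz basis property with brackets.}
Uniformly bounded projections $S_t$ yield only a conditional basis in general. To pass to an unconditional one we prove two finite-dimensional statements with constants independent of the dimension.

\begin{lemma}\label{l:corner}
Let $X$ be a Hermitian operator in a finite-dimensional space $\mathcal K_1\oplus\dots\oplus\mathcal K_N$, with zero diagonal blocks. Let $P_n$ be the orthogonal projection onto the first $n$ summands. If $\|P_nX(I-P_n)\|_1\le M$ for all $n$, then $\|X\|\le4\pi M$.
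\end{lemma}
\begin{proof}
Let $f=\sum f_k$, $f_k\in\mathcal K_k$, be a unit vector. Divide $[0,1]$ into consecutive intervals $I_k$ of lengths $\|f_k\|^2$, omitting those of length zero. Put
$$
\kappa(x,y)=\frac{\langle Xf_l,f_k\rangle}{\|f_k\|^2\|f_l\|^2},\qquad x\in I_k,\quad y\in I_l .
$$
Up to a zero summand, the integral operator with this kernel is unitarily equivalent to the compression of $X$ to the span of the $f_k$. We have
$$
\langle Xf,f\rangle=2\re\iint_{x<y}\kappa\,dx\,dy
=2\re\int_0^1dt\iint_{x<t<y}\frac{\kappa(x,y)}{y-x}\,dx\,dy .
$$
Let $t\in I_n$. Since $\kappa=0$ on $I_n\times I_n$, the kernel $\kappa\mathbf 1_{x<t<y}$ splits into two parts, according as $y\notin I_n$ or $y\in I_n$. They are compressions of $P_nX(I-P_n)$ and $P_{n-1}X(I-P_{n-1})$. So this kernel has trace norm at most $2M$. By Hilbert's inequality, the kernel $(y-x)^{-1}\mathbf 1_{x<t<y}$ has operator norm at most $\pi$. The inner double integral therefore has modulus at most $2\pi M$.
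\end{proof}

\begin{proposition}\label{p:geom}
Let a finite-dimensional Hilbert space $\mathcal H$ be the direct, not necessarily orthogonal, sum of $\mathcal H_1,\dots,\mathcal H_N$. Let $T_n$ be the projection onto the first $n$ summands along the others. If $\|T_n-T_n^*\|_1\le M$ for all $n$, then
$$
e^{-8\pi M}\sum_k\|f_k\|^2\le\Big\|\sum_kf_k\Big\|^2\le e^{8\pi M}\sum_k\|f_k\|^2,\qquad f_k\in\mathcal H_k .
$$
\end{proposition}
The normalization in the proof is a case of Mostow's decomposition \cite{Mo}. The commutator estimate is the logarithmic--geometric mean inequality of \cite{HK}. We include both short arguments.
\begin{proof}
Take an orthogonal sum $\mathcal K=\bigoplus\mathcal K_k$ with $\dim\mathcal K_k=\dim\mathcal H_k$. Among the isomorphisms $V:\mathcal K\to\mathcal H$ with $V\mathcal K_k=\mathcal H_k$, choose one that minimizes $\tr(\log V^*V)^2$. It exists because the sublevel sets of this function are compact. Put $X=\log V^*V$.

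If $D$ is Hermitian and block diagonal, then $Ve^{sD}$ is admissible for real $s$. The derivative of the minimized function along this curve at $s=0$ is
$$
\tr\big(2Xe^{-X}(De^X+e^XD)\big)=4\tr XD .
$$
It vanishes for all such $D$, so the diagonal blocks of $X$ are zero.

We have $T_n=VP_nV^{-1}$ and $V=Ue^{X/2}$ with $U$ unitary. Hence
$$
Y_n:=U^*(T_n-T_n^*)U=e^{X/2}P_ne^{-X/2}-e^{-X/2}P_ne^{X/2}.
$$
The probability density $\frac\pi2\cosh^{-2}\pi s$ has Fourier transform $x/(2\sinh(x/2))$. Comparing matrix entries in an eigenbasis of $X$, we obtain
$$
XP_n-P_nX=\frac\pi2\int_{\mathbb R}e^{isX}Y_ne^{-isX}\frac{ds}{\cosh^2\pi s}.
$$
Thus $\|P_nX(I-P_n)\|_1\le M$, and Lemma \ref{l:corner} gives $\|X\|\le4\pi M$. So $\|V^{\pm1}\|^2\le e^{4\pi M}$. Since the vectors $V^{-1}f_k$ are orthogonal, the assertion follows.
\end{proof}

\begin{theorem}\label{t:gen}
Let $L$ be $K$-regular at the scales $r_1,r_2,\dots$, where $r_{k+1}\ge2r_k$. For each $\eps\in(0,1)$ there are measurable sets $E_k\subset(r_k,2r_k)$ of measure at least $(1-\eps)r_k$ whose union is a set of cuts. Its constant depends only on $\Lambda$, the points $z_\Sigma$, $K$ and $\eps$. In particular, the root vectors of $L$ form a Riesz basis with brackets in $H$.
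\end{theorem}
\begin{proof}
Let $E_k=E(r_k)$ be the sets of Theorem \ref{t:one}, and put $E=\bigcup E_k$. By \eqref{powers}, for $t\in E$ we have $\|S_t\|\le C$, and $\|f-S_tf\|\le C\|Lf\|/t$ for $f$ in the domain of $L$. Hence $S_t\to I$ strongly as $E\ni t\to\infty$.

Choose $s_k\in E_k$. Put $\Delta_1=S_{s_1}$ and $\Delta_k=S_{s_k}-S_{s_{k-1}}$ for $k\ge2$. Let $\mathcal H$ be the sum of finitely many subspaces $\Ran\Delta_k$ whose indices are congruent modulo $3$. The partial sum projection $T$ of $\mathcal H$ ending at the index $k$ is the restriction of both $S_{s_k}$ and $S_{s_{k+2}}$. So $Y=T^*(I-T)$ is the compression of $S_{s_k}^*(I-S_{s_{k+2}})$ to $\mathcal H$. As $s_{k+2}\ge4r_k$, Lemma \ref{l:sep} gives
$$
\|T^*-T\|_1=\|Y-Y^*\|_1\le C .
$$
Applying Proposition \ref{p:geom} to each of the three residue classes, we obtain
\begin{equation}\label{upper}
\Big\|\sum_kf_k\Big\|^2\le C\sum_k\|f_k\|^2
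\end{equation}
for finite families $f_k\in\Ran\Delta_k$. By the second estimate of Lemma \ref{l:sep}, \eqref{upper} also holds for $f_k\in\Ran\Delta_k^*$. Therefore
$$
\sum_{k\le N}\|\Delta_kf\|^2=\Big\langle f,\sum_{k\le N}\Delta_k^*\Delta_kf\Big\rangle
\le C\|f\|\Big(\sum_{k\le N}\|\Delta_kf\|^2\Big)^{1/2}.
$$
Together with \eqref{upper} and $f=\sum\Delta_kf$, this yields
\begin{equation}\label{LP}
c\|f\|^2\le\sum_k\|\Delta_kf\|^2\le C\|f\|^2,\qquad f\in H .
\end{equation}

Now let $Q$ be any of the sums in \eqref{cuts}. Then $Q\Delta_k$ is the Riesz projection for a finite union of disjoint annuli with radii in $E_{k-1}\cup E_k$. For $k=1$ the radii are in $E_1$, and one annulus may be a disc. The annuli with both radii in $E_{k-1}$ are covered by \eqref{local}, and so are those with both radii in $E_k$. At most one more remains, and its projection is bounded by \eqref{powers}. Hence $\|Q\Delta_k\|\le C$. Since $Q$ commutes with each $\Delta_k$, \eqref{LP} gives
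$$
\|Qf\|^2\le C\sum_k\|Q\Delta_kf\|^2\le C\sum_k\|\Delta_kf\|^2\le C\|f\|^2 .
$$
This is \eqref{cuts}. The last assertion follows from Theorem \ref{Gelfand}.
\end{proof}

\begin{theorem}\label{t:main}
Let $L$ be a closed densely defined operator with compact resolvent.

{\rm(a)} If $\liminf_{r\to\infty}\tau(r)<\infty$, then the root vectors of $L$ form a Riesz basis with brackets in $H$.

{\rm(b)} If $\tau(r)\le K$ for all large $r$, then for each $\eps\in(0,1)$ there is a set of cuts $E$, with constant depending only on $K$ and $\eps$, such that
$$
\liminf_{T\to\infty}\ T^{-1}\operatorname{mes}\big(E\cap(0,T)\big)\ge1-\eps .
$$
\end{theorem}
\begin{proof}
Combine Proposition \ref{p:cayley} with Theorem \ref{t:gen}. For (b), take $r_k=2^kr_0$ with $r_0$ large, and use $\eps/2$ in place of $\eps$.
\end{proof}

We now check that the Markus--Matsaev theorem is a special case.

\begin{corollary}
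Let $N$ be a normal operator with compact resolvent and spectrum in $\Lambda$. Let $n(r)$ count its eigenvalues in $|z|\le r$, with multiplicity. Suppose that $0\le p<1$, that $\liminf_{r\to\infty}r^{p-1}n(r)<\infty$, and that
$$
\|Vf\|\le b\big(\|Nf\|^p\|f\|^{1-p}+\|f\|\big)
$$
on the domain of $N$. Then Theorem \ref{t:gen} applies to $L=N+V$.
\end{corollary}
\begin{proof}
Let $\Pi$ be the spectral projection of $N$ for $|z|\le8r$. Put $V_r=(I-\Pi)V(I-\Pi)$, $A=N+V_r$ and $H_0=\ker\Pi$. On $H_0$ we have $\|V_rN^{-1}\|=O(r^{p-1})$, so $\|A_0^{-1}\|\le1/(4r)$ for large $r$.

At the points $rz_\Sigma$, both $VR_N$ and $V_rR_N$ have norm $O(r^{p-1})$. Hence $R_L$ and $R_A$ exist there for large $r$, are compact, and differ from $R_N$ by $O(r^{p-2})$ in norm. The rank of $R_L-R_A$ is at most that of $V-V_r$, which is at most $2n(8r)$. So the left-hand side of \eqref{reg} is $O(r^{p-1}n(8r))$.
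\end{proof}

\begin{remark}
Suppose that $N$ is normal with spectrum in $\Lambda$ and that $R_L-R_N$ has finite rank. This rank does not depend on $z$. So Theorem \ref{t:gen} applies as soon as $r\max_\Sigma\|R_L(rz_\Sigma)\|$ is bounded along a sequence $r\to\infty$, however dense the spectrum is. An example is a system of expressions $c_j(-i\,d/dx)^{n_j}$ of different orders, coupled by boundary conditions for which this resolvent bound holds. There $N$ is the periodic problem.
\end{remark}

\section{Sharpness of the condition. Dissipative operators.}

\begin{theorem}\label{t:sharp}
Let $\omega:[1,\infty)\to[1,\infty)$ tend to infinity, and let $1\ge v_n\downarrow0$ with $\sum v_n=\infty$. There are a positive self-adjoint operator $A$ with compact resolvent and an operator $V$ with singular values $v_n$ such that $L=A+V$ has the following properties. Its spectrum is real and simple, its eigenvectors are complete, and $\tau(r)\le\omega(r)$ for large $r$. Yet its eigenvectors do not form a basis with brackets, for any grouping and ordering.
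\end{theorem}
\begin{proof}
Put $\kappa(x)=\inf_{y\ge1}\sqrt{\omega(y)}\max(1,\sqrt{x/y})$. This function is nondecreasing and tends to infinity. Also $1\le\kappa\le\sqrt\omega$, and $\kappa(x)/\sqrt x$ is nonincreasing. Define $\mu_1=1$ and $\mu_{n+1}=\mu_n+v_n/\kappa(\mu_n)$. Since $\sum v_n=\infty$, we have $\mu_n\to\infty$. In an orthonormal basis let
$$
Ae_n=\mu_ne_n,\qquad Ve_1=0,\qquad Ve_{n+1}=v_ne_n .
$$
The subspaces $\mathcal M_n=\operatorname{span}(e_1,\dots,e_n)$ are invariant for $L$ and have dense union. On them $L$ is triangular with distinct diagonal entries. Hence the eigenvectors are complete, and the spectrum consists of the simple eigenvalues $\mu_n$.

For $r\ge2$ and $R=R_A(ir)$,
\begin{equation}\label{ex}
R_L(ir)-R_{L^*}(ir)=(I+RV)^{-1}R(V^*-V)R(I+V^*R)^{-1}.
\end{equation}
The operators $RVR$ and $RV^*R$ are weighted shifts. Since $\mu_{n+1}-\mu_n\le1$,
$$
\tau(r)\le8\sum_n\frac{r\kappa(\mu_n)(\mu_{n+1}-\mu_n)}{r^2+\mu_n^2}
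\le C\int_1^\infty\frac{r\kappa(x)\,dx}{r^2+x^2}\le C\kappa(r).
$$
This is at most $\omega(r)$ for large $r$.

Let $Q$ be the Riesz projection of a finite set of eigenvalues with largest element $\mu_n$. On $\mathcal M_{n+1}/\mathcal M_{n-1}$ it induces the spectral projection of $\left(\begin{smallmatrix}\mu_n&v_n\\0&\mu_{n+1}\end{smallmatrix}\right)$ for $\mu_n$. So
$$
\|Q\|\ge|\langle Qe_{n+1},e_n\rangle|=\frac{v_n}{\mu_{n+1}-\mu_n}=\kappa(\mu_n).
$$
The partial sums of any bracketed expansion therefore have unbounded norms. By the Banach--Steinhaus theorem they cannot converge strongly.
\end{proof}

\begin{remark}
Let $\mathfrak S$ be a symmetrically normed ideal larger than the trace class. We can choose $v_n$ so that $V\in\mathfrak S$. Then \eqref{ex} gives $r\|R_L(ir)-R_{L^*}(ir)\|_{\mathfrak S}=O(1/r)$. Thus even convergence to zero in $\mathfrak S$ cannot replace the hypothesis of Theorem \ref{t:main}.
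\end{remark}

Katsnelson's method \cite{Ka}, which is also the method of \cite{SS}, derives the basis property of a dissipative operator from the position of its eigenvalues. Theorem \ref{t:main} gives a condition of this kind that is exact when the dissipation has rank one.

\begin{theorem}\label{t:diss}
Let $\im\langle Lu,u\rangle\ge0$ on the domain of $L$, and let the root vectors of $L$ be complete. List the eigenvalues $\lambda_n$ with algebraic multiplicity and put
$$
\beta(r)=\prod_n\Big|\frac{\lambda_n-ir}{\lambda_n+ir}\Big| .
$$
If $\beta(r)$ does not tend to $0$ as $r\to\infty$, then the root vectors form a Riesz basis with brackets. If $\beta(r)\to0$ and the form $\im\langle Lu,u\rangle$ has rank one, then they do not form a basis with brackets.
\end{theorem}
\begin{proof}
The operator $T_r=I-2irR_L(-ir)$ is a contraction, since
$$
\|f\|^2-\|T_rf\|^2=4r\im\langle Lu,u\rangle,\qquad u=R_L(-ir)f .
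$$
Let $\mathcal M_N$ be the sum of the first $N$ root subspaces, and let $s_i\le1$ be the singular values of $T_r|_{\mathcal M_N}$. Their product is a partial product of $\beta=\beta(r)$.

If $\beta>0$, then $s_i\ge\beta$ and $\sum(1-s_i^2)\le2\log(1/\beta)$. By completeness, $T_r$ is invertible, $\|T_r^{-1}\|\le1/\beta$ and $\tr(I-T_r^*T_r)\le2\log(1/\beta)$. Now \eqref{cayley} gives $\tau(r)\le\beta^{-1}\log(1/\beta)$, and the first assertion follows from Theorem \ref{t:main}.

In the rank one case $T_r^*T_r=I-(1-s(r)^2)\langle\cdot,v_r\rangle v_r$, where $0\le s(r)<1$ and $\|v_r\|=1$. The projection onto $v_r$ depends continuously on $r$. At most one $s_i$ differs from $1$, so $s(r)\le\beta(r)\to0$.

Suppose that finite-rank Riesz projections $Q_N$ converge strongly to $I$. Then $\|Q_N\|\le M$ for some $M$. Write $Q_Nv_r=\alpha v_r+h$, where $h\perp v_r$ and $\alpha=\alpha_N(r)$ is continuous in $r$. Then
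$$
\|h\|\le\|T_rQ_Nv_r\|=\|Q_NT_rv_r\|\le Ms(r).
$$
Since $Q_N^2=Q_N$, we get $|\alpha-\alpha^2|=|\langle Q_Nh,v_r\rangle|\le M^2s(r)$. This is less than $1/4$ for $r\ge r_0$, with $r_0$ independent of $N$. Hence $\re\alpha_N(r)\ne1/2$ for $r\ge r_0$.

On the finite-dimensional space $\Ran Q_N$ we have $T_r\to-I$. So $\|Q_Nv_r\|\le2Ms(r)$ for large $r$, and $\alpha_N(r)\to0$ as $r\to\infty$. By continuity $\re\alpha_N(r_0)<1/2$ for all $N$. This contradicts $Q_Nv_{r_0}\to v_{r_0}$.
\end{proof}

\section{Dirac systems with measurable weights.}
Consider the problem
\begin{equation}\label{dirac}
By'+P(x)y=\lambda W(x)y,\qquad U(y):=U_0y(0)+U_1y(\pi)=0,
\end{equation}
on $[0,\pi]$. All matrices are of size $n\times n$, and $B$ is constant and diagonal with entries $\pm i$. The potential $P$ is an arbitrary summable complex matrix function. The weight $W=(w_{jk})$ is summable, positive definite almost everywhere, and satisfies
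\begin{equation}\label{weight}
W(x)\ge c_0\diag\big(w_{11}(x),\dots,w_{nn}(x)\big)\quad\text{for some }c_0>0 .
\end{equation}
This holds for every diagonal weight, and for every weight with $\|W(x)\|\,\|W(x)^{-1}\|$ bounded. Constants in this section may depend on the problem, but not on $r$.

Let $(\cdot,\cdot)$ be the inner product of $\mathbb C^n$. Let $\mathbb H$ be the Hilbert space with norm $\|y\|^2=\int_0^\pi(Wy,y)\,dx$. The operator $Ly=W^{-1}(By'+Py)$ is defined on the absolutely continuous $y$ with $Ly\in\mathbb H$ and $U(y)=0$.

\begin{definition}
The boundary conditions are \emph{regular with respect to $W$} if there are $c>0$ and an unbounded set $\mathcal R\subset[1,\infty)$ such that
\begin{equation}\label{bc}
|U(h)|\ge c\big(|h(0)|+|h(\pi)|\big)
\end{equation}
for all solutions of the two equations $Bh'=\pm irWh$, $r\in\mathcal R$. They are \emph{uniformly regular} if $\mathcal R$ can be taken to be a half-line.
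\end{definition}

Put $[y]=(By,y)\big|_0^\pi$ and $N(y)=\max|y|+\sqrt r\,\|y\|$.

\begin{lemma}\label{l:apr}
Let $r\ge1$ and $z=\pm ir$. Suppose that $By'-zWy=Wf+g$ with $f\in\mathbb H$ and $g\in L_1$. Then
$$
N(y)^2\le C\big(|[y]|+\delta^2\big),\qquad\text{where}\quad\delta=r^{-1/2}\|f\|+\|g\|_{L_1}.
$$
\end{lemma}
\begin{proof}
Integrating $(By,y)'=2i\im(By',y)$ gives $r\|y\|^2\le|[y]|+\delta N(y)$. By \eqref{weight}, $w_{jj}|y_j|^2\le C(Wy,y)$. Also $|(Wu)_j|^2\le w_{jj}(Wu,u)$ for each vector $u$. Using the equation, we obtain
$$
\max|y_j|^2\le\frac{\int w_{jj}|y_j|^2dx}{\int w_{jj}\,dx}+2\int|y_j||y_j'|\,dx
\le C\big(r\|y\|^2+\delta N(y)\big).
$$
Thus $N(y)^2\le C(|[y]|+\delta N(y))$, which implies the assertion.
\end{proof}

Put $J=iB^{-1}$, a diagonal matrix with entries $\pm1$. For a positive definite matrix $V$, let $\mathcal N^+(V)$ and $\mathcal N^-(V)$ be the sums of the eigenspaces of $JV$ with positive and negative eigenvalues. The matrix $JV$ is similar to $V^{1/2}JV^{1/2}$, so these two subspaces span $\mathbb C^n$.

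\begin{proposition}\label{p:bc}
The boundary conditions are uniformly regular in each of the following cases.

{\rm(a)} They are self-adjoint, that is, $U(y)=0$ implies $[y]=0$.

{\rm(b)} The limits $W_0=\lim_{s\downarrow0}s^{-1}\int_0^sW$ and $W_1=\lim_{s\downarrow0}s^{-1}\int_{\pi-s}^\pi W$ exist and are positive definite, and for both choices of sign
\begin{equation}\label{birk}
U_0u+U_1v\ne0\quad\text{for all nonzero }(u,v)\in\mathcal N^\mp(W_0)\times\mathcal N^\pm(W_1).
\end{equation}

{\rm(c)} The weight is diagonal, and \eqref{birk} holds with $W_0=W_1=I$.
\end{proposition}
Condition \eqref{birk} is Birkhoff regularity. For $B=\diag(-i,i)$ and $W=I$ it is the condition $J_{14}J_{23}\ne0$ of \cite{SS}.
\begin{proof}
(a) Let $\xi=(h(0),h(\pi))$. The form $[h]$ vanishes on the kernel of $(U_0,U_1)$, so $|[h]|\le C|U(h)||\xi|$. By Lemma \ref{l:apr}, $|\xi|^2\le C|[h]|$. This gives \eqref{bc}.

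(b) If the assertion fails, there are $r_k\to\infty$ and solutions of $h_k'=\pm r_kJWh_k$, with a fixed sign, such that $(h_k(0),h_k(\pi))\to(u,v)\ne0$ and $U_0u+U_1v=0$. By Lemma \ref{l:apr} the $h_k$ are uniformly bounded. The functions $g_k(x)=h_k(x/r_k)$ satisfy
$$
g_k(x)=g_k(0)\pm J\int_0^xW(s/r_k)g_k(s)\,ds .
$$
We have $\int_0^xW(s/r_k)\,ds\to xW_0$ locally uniformly, and $\|W(s)\|\le\tr W(s)$. So the $g_k$ are equicontinuous on bounded intervals. A subsequence converges to a solution of $g'=\pm JW_0g$, $g(0)=u$, that is bounded on $[0,\infty)$. Hence $u\in\mathcal N^\mp(W_0)$. In the same way $v\in\mathcal N^\pm(W_1)$, contrary to \eqref{birk}.

(c) Here $h_j(x)=h_j(0)\exp(\pm rJ_{jj}\int_0^xw_{jj})$. So $(h(0),h(\pi))$ differs from a vector of $\mathcal N^\mp(I)\times\mathcal N^\pm(I)$ by a relative error that tends to zero as $r\to\infty$, uniformly in $h$.
\end{proof}

\begin{theorem}\label{t:dirac}
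Let the boundary conditions in \eqref{dirac} be regular with respect to $W$. Then, for every summable potential $P$, the root functions of $L$ form a Riesz basis with brackets in $\mathbb H$. If the conditions are uniformly regular, then $L$ has sets of cuts of lower density arbitrarily close to $1$.
\end{theorem}
\begin{proof}
Let $r\in\mathcal R$ and $z=\pm ir$. For a linear system of size $n$ with $n$ boundary conditions, uniqueness of solutions implies existence. Periodic conditions give $[y]=0$. So, by Lemma \ref{l:apr}, the equation $By'-zWy=Wf+g$ has a unique periodic solution $y_0$, and $N(y_0)\le C\delta$.

For solutions of the homogeneous equation, Lemma \ref{l:apr} and \eqref{bc} give $N(h)\le C|U(h)|$. Adding a suitable $h$ to $y_0$, we see that the problem with $U(y)=0$ is also uniquely solvable, with $N(y)\le C\delta$.

Now include the potential. If $By'+Py-zWy=Wf$ and $U(y)=0$, then
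$$
N(y)\le C\big(r^{-1/2}\|f\|+\|Py\|_{L_1}\big).
$$
Put $p(x)=\|P(x)\|$, and let $X_M$ be the set where $p\le M$ and $W\ge M^{-1}I$. Then
$$
\|Py\|_{L_1}\le\max|y|\int_{[0,\pi]\setminus X_M}p\,dx+\sqrt{\pi M^3}\,\|y\| .
$$
Taking first $M$ and then $r$ large, we absorb this term. Thus for large $r\in\mathcal R$ the resolvent $R_L(z)$ exists, and
\begin{equation}\label{res}
\max|R_L(z)f|+\sqrt r\,\|R_L(z)f\|\le Cr^{-1/2}\|f\| .
\end{equation}
Consequently, for an orthonormal basis $\{e_k\}$ of $\mathbb H$,
\begin{equation}\label{HS}
\sum_k\big|(R_L(z)e_k)(x)\big|^2\le C/r,\qquad x\in[0,\pi].
\end{equation}
Since $W$ is summable, $R_L(z)$ is a Hilbert--Schmidt operator. So $L$ is closed and has compact resolvent.

The domain of $L$ is dense. Indeed, for $f\in\mathbb H$ the vectors $u_r=-irR_L(ir)f$ are bounded, and
$$
R_L(z_0)(u_r-f)=-R_L(ir)LR_L(z_0)f\to0
$$
for a fixed regular point $z_0$. Hence $u_r\to f$ weakly as $\mathcal R\ni r\to\infty$.

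Let $A$ be the operator with $P=0$ and periodic conditions. It is symmetric and $A\mp ir$ are onto, so it is self-adjoint. It also satisfies \eqref{res} and \eqref{HS}. For $g\in L_1$, let $\mathcal Gg$ be the periodic solution of $By'-zWy=g$. For each $f\in\mathbb H$ the function
$$
\mathcal Ff=R_L(z)f-R_A(z)f+\mathcal GPR_L(z)f
$$
solves $Bh'=zWh$. So $\mathcal F$ has rank at most $n$. The preceding estimates give $\|\mathcal F\|\le C/r$, whence $\|\mathcal F\|_1\le C/r$.

Finally, factor through the unweighted space $L_2$:
$$
\mathcal GPR_L(z)=(\mathcal G\sqrt p\,)\,(P/p)\,(\sqrt p\,R_L(z)),
$$
where $P/p=0$ when $p=0$. By \eqref{HS}, $\|\sqrt p\,R_L(z)\|_2^2\le C/r$. Integration by parts shows that $\mathcal G\sqrt p$ is the adjoint of $\sqrt p\,R_A(\bar z)$, so it satisfies the same estimate. We conclude that
$$
r\|R_L(\pm ir)-R_A(\pm ir)\|_1\le C .
$$
Since $A=A^*$, it follows that $\tau(r)\le2C$ for large $r\in\mathcal R$. Theorem \ref{t:main} completes the proof.
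\end{proof}

\begin{remark}
The damped string $\rho u_{tt}+au_t=(ku_x)_x$ with fixed ends takes the form \eqref{dirac} in the variables $u_t\pm ku_x$, with self-adjoint boundary conditions. Theorem \ref{t:dirac} applies to this system whenever $\rho>0$ and the complex damping $a$ are summable and $\rho k$ lies between two positive constants. No continuity of $\rho$ or $k$ is needed.
\end{remark}

\end{document}
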